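# Integrable N=2 Supersymmetric Camassa–Holm Equations for α = −2 and α = 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** Of the three integrable N=2 supersymmetric Korteweg–de Vries equations, α = 4, −2, 1, only the first was known to have an integrable partner of Camassa–Holm type. We establish such partners for the other two. For each we construct a Lax pair, a bihamiltonian structure, infinitely many local conservation laws and a reciprocal transformation to the Korteweg–de Vries spectral problem. The α = −2 equation is a new system for a chiral and an antichiral superfield, and its bosonic sector contains the Camassa–Holm equation. The α = 1 partner is the N=2 supersymmetric Novikov equation, for which only one Hamiltonian structure was known. As a consequence, Popowicz's two-component Novikov system is integrable.

## Introduction

The Camassa–Holm equation [1]
$$m_t+um_x+2u_xm=0,\qquad m=u-u_{xx},\tag{1}$$
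has a Lax pair and two compatible Hamiltonian structures. A reciprocal transformation turns it into a negative flow of the Korteweg–de Vries (KdV) hierarchy [2].

The N=2 supersymmetric Virasoro algebra carries three integrable KdV equations, labelled by α = 4, −2, 1 [3]. Popowicz [4] looked for their Camassa–Holm partners. For α = 4 he obtained a bihamiltonian equation whose bosonic sector is the two-component system of Chen, Liu and Zhang [5]. For α = −2 he wrote down a candidate without a Hamiltonian structure or a Lax pair. He did not pursue α = 1.

The α = 4 equation was later interpreted as an Euler equation [6,7], and Lenells and Lechtenfeld [7] found its Lax pair. The three KdV hierarchies have been linked by superconformal transformations to Harry Dym hierarchies [8,9], but those links concern the positive flows. To our knowledge, integrable Camassa–Holm partners for α = −2 and α = 1 have not been established.

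In a separate development, Popowicz [10] proposed an N=2 extension of the Novikov equation. Up to time reversal, its bosonic sector is
$$r_t+u^2r_x+uu_xr=0,\qquad n_t+u^2n_x+3uu_xn=r(ur)_x,\qquad n=\gamma^2u-u_{xx},\tag{2}$$
with γ = 1. He found one Hamiltonian structure and reported that he could not find another for (2). The Cauchy problem for (2) was studied in [11]. For $r=0$ it is the Novikov equation, whose matrix Lax pair and bihamiltonian structure are due to Hone and Wang [12].

In this paper we complete the list begun in [4] and settle the question left in [10]. **For equation (16), with α = −2, and equation (20), with α = 1, we prove that:**

1. the equation is the compatibility condition of a local Lax pair;
2. it is Hamiltonian with respect to a Poisson operator $P$ and a compatible symplectic operator $S$, so that $PS$ is a hereditary recursion operator;
3. it has infinitely many linearly independent local conservation laws;
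4. a reciprocal transformation takes its spectral problem to that of the N=2 KdV equation with the same α.

Equation (16) differs from the α = −2 candidate of [4], about which we make no claim. Bihamiltonian structures of the KdV hierarchies themselves are known [14,15], but our proofs do not use them.

The first section collects the identities we need. The second presents the equations, their bosonic sectors and their Lax pairs. The third treats the bihamiltonian structures, and the last the reciprocal transformations and conservation laws.

## Supersymmetric Virasoro Algebra

Let $D_j=\partial_{\theta_j}+\theta_j\partial$, where $\partial=\partial_x$, and put
$$D=\tfrac12(D_1-iD_2),\qquad \bar D=\tfrac12(D_1+iD_2),\qquad \Delta=D\bar D-\bar DD=iD_1D_2 .$$
Then
$$D^2=\bar D^2=0,\quad D\bar D+\bar DD=\partial,\quad \Delta^2=\partial^2,\quad D\Delta=-\partial D,\quad \bar D\Delta=\partial\bar D.\tag{3}$$
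For even superfields,
$$\Delta(fg)=f\Delta g+g\Delta f+2(Df\,\bar Dg-\bar Df\,Dg),\tag{4}$$
where $Df\,\bar Dg$ means $(Df)(\bar Dg)$.

We call $f$ chiral if $Df=0$ and antichiral if $\bar Df=0$. On such fields $\Delta=\partial$ and $\Delta=-\partial$, respectively. We write $f|$ for the value at $\theta=0$, and $\int f=\int dx\,(\Delta f)|$ for the superspace integral.

An even superfield $V$ acts on densities of *type* $(a,b)$ by
$$L_V=X_V+a(D\bar DV)+b(\bar DDV),\qquad X_V=V\partial+(DV)\bar D+(\bar DV)D.\tag{5}$$
Types add under multiplication. This is the standard action of the centerless N=2 Virasoro algebra: $[L_U,L_V]=L_{[U,V]}$, with $[U,V]=X_UV-U_xV$. From (3),
$$[D,X_V]=(D\bar DV)D,\quad [\bar D,X_V]=(\bar DDV)\bar D,\quad X_Vf=D(V\bar Df)+\bar D(VDf).\tag{6}$$
Hence the maps $D:(a,0)\to(a+1,0)$ and $\bar D:(0,b)\to(0,b+1)$ commute with $L_V$. Moreover, the adjoint of $L_V$ is $-L_V$ acting on the opposite type.

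Write the KdV superfield of [4] as $\Phi=-iJ$, with $J$ of type $(1,1)$. The KdV equations become
$$J_t=\Delta V_x+2L_VJ,\qquad V=-\frac12\frac{\delta \mathcal H_\alpha}{\delta J},\qquad \mathcal H_\alpha=\int\Big(J\Delta J+\frac\alpha3J^3\Big).\tag{7}$$
Their Lax operators for α = −2 and α = 1 [3,13] become
$$\mathbb L_{-2}=\partial^2-2D\circ J\bar D+2\bar D\circ JD,\qquad \mathbb L_1=\partial^{-1}\Delta(\Delta+J).\tag{8}$$

Fix a constant $\gamma\neq0$ and set
$$\kappa=2\gamma,\qquad A=\Delta+\gamma,\qquad C=(\Delta+\kappa)\partial,\qquad c(U,V)=\int U\,CV.\tag{9}$$
The operator $A$ is symmetric. The operator $C$ is the Hamiltonian operator in (7) frozen at $J=\gamma$. Thus $c$ is skew and satisfies the cocycle identity $\sum_{\rm cyc}c([V_1,V_2],V_3)=0$.

Two commutation rules will be used repeatedly. Regarding $A$ as a map $(-\frac12,-\frac12)\to(\frac12,\frac12)$, we have
$$L_VAf-AL_Vf=\tfrac12(CV)f.\tag{10}$$
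This follows from (4) and the relation $\Delta X_V=(X_V+V_x)\Delta+(DV_x)\bar D-(\bar DV_x)D$, which is a consequence of (6). Regarding $\partial+\kappa$ as a map $(-1,0)\to(0,1)$ and using $[\partial,X_V]=X_{V_x}$, we have
$$(\partial+\kappa)L_Vf-L_V(\partial+\kappa)f=-(CV)f-\bar D\big((DV_x)f\big)+(\bar DV_x)Df.\tag{11}$$

Finally, for even superfields define
$$\Theta(f,g)=(fg)_x+2(Df\,\bar Dg+\bar Df\,Dg).\tag{12}$$
For $m$ of type $(\frac12,\frac12)$, integration by parts and the Leibniz rule give
$$\int fL_Vm=-\frac12\int V\,\Theta(f,m),\qquad L_{f^2}m=f\,\Theta(f,m).\tag{13}$$
Multiplying (10) by $g$ and integrating gives the first identity below. The second follows from it and (13), because $V$ is arbitrary:
$$\int(gL_VAf+fL_VAg)=\frac12\int fg\,CV,\qquad C(fg)=\Theta(f,Ag)+\Theta(g,Af).\tag{14}$$

## N=2 Supersymmetric Camassa–Holm Equations

All three equations have the transport form of (1),
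$$\dot M:=M_t+L_UM=0.\tag{15}$$
They differ in the type of $M$ and in the relation between $M$ and $U$. A dot will always denote $\partial_t+L_U$ on the appropriate type.

### A.) α = 4

Here $M=(\Delta+\kappa)U$ has type $(1,1)$. Up to normalization, (15) is then the equation of [4,6,7].

### B.) α = −2

Let $p$ be an even chiral superfield and $\bar p$ an independent even antichiral superfield. Put
$$\rho=p_x-\kappa p,\qquad \bar\rho=\bar p_x+\kappa\bar p,\qquad F=\bar Dp\,D\bar p-2\kappa p\bar p .$$
We give $M=(\rho,\bar\rho)$ the types $(2,0)$ and $(0,2)$. The α = −2 equation is
$$\boxed{\ \rho_t+L_U\rho=0,\qquad \bar\rho_t+L_U\bar\rho=0,\qquad (\Delta+\kappa)U=F.\ }\tag{16}$$

To find the bosonic sector, set the fermions to zero, put $u=U|$, and keep the other letters for lowest components. Then
$$F|=-2\kappa p\bar p,\qquad \Delta F|=-2p_x\bar p_x-2\kappa(p_x\bar p-p\bar p_x),$$
so $(\Delta-\kappa)F|=-2\rho\bar\rho$. Equation (16) reduces to
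$$\begin{aligned}
\rho_t+(u\rho)_x&=\kappa(u+2p\bar p)\rho,\\
\bar\rho_t+(u\bar\rho)_x&=-\kappa(u+2p\bar p)\bar\rho,\qquad \kappa^2u-u_{xx}=2\rho\bar\rho .
\end{aligned}\tag{17}$$
For $\kappa=1$, the product $m=2\rho\bar\rho$ satisfies exactly (1).

For the Lax pair, take an even chiral $\psi$ of type $(-1,0)$ and an odd antichiral $\chi$ of type $(0,0)$. Put $h=D\bar D(p\bar p)$ and $\bar h=\bar DD(p\bar p)$. The pair is
$$D\chi=\rho\psi,\qquad \bar D(\partial+\kappa)\psi=\lambda\bar\rho\chi,\tag{18}$$
$$\dot\psi=\lambda^{-1}\psi_x-D(\bar p\chi)+h\psi,\qquad \dot\chi=\lambda^{-1}\bar D(p\psi_x)-\bar h\chi.\tag{19}$$
The evolution (19) preserves both chirality conditions. To check compatibility we use
$$h+\bar h=(p\bar p)_x=\rho\bar p+p\bar\rho,\qquad h-\rho\bar p+\kappa p\bar p=-F.$$

Equation (18) gives $\psi_{xx}+\kappa\psi_x=\lambda D(\bar\rho\chi)$, and so $(p\psi_x)_x=\rho\psi_x+\lambda D(p\bar\rho\chi)$. Therefore
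$$D\dot\chi-\rho\dot\psi=D\big[(p\bar\rho+\rho\bar p-h-\bar h)\chi\big]=0 .$$

Next, $\bar p\chi$ is antichiral and $\chi_x=\bar D(\rho\psi)$. Hence
$$\bar D(\partial+\kappa)D(\bar p\chi)=(\bar\rho\chi)_x+\bar D(\rho\bar p\psi)_x.$$
It follows that
$$\begin{aligned}
\bar D(\partial+\kappa)\dot\psi-\lambda\bar\rho\dot\chi
&=\bar D\big[-(\rho\bar p\psi)_x+(\partial+\kappa)(h\psi)-p\bar\rho\psi_x+\bar h(\partial+\kappa)\psi\big]\\
&=-\bar D(F_x\psi).
\end{aligned}$$
On the other hand, (11) and $CU=F_x$ give
$$\big(\bar D(\partial+\kappa)\psi\big)^{\displaystyle\cdot}=\bar D(\partial+\kappa)\dot\psi+\bar D(F_x\psi).$$

The dotted equations (18) therefore reduce to $\dot\rho\,\psi=0$ and $\dot{\bar\rho}\,\chi=0$. In components, (18) is a linear ordinary differential system for $\psi|,\psi_x|,\bar D\psi|,\chi|$, whose initial values are arbitrary. So (18) and (19) are compatible exactly when (16) holds.

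### C.) α = 1

Let $u$ now be an unconstrained even superfield. Take $U=u^2$ and $M=m=Au$, of type $(\frac12,\frac12)$. By (13), equation (15) reads
$$\boxed{\ m_t+u(um)_x+2u(Du\,\bar Dm+\bar Du\,Dm)=0,\qquad m=(\Delta+\gamma)u.\ }\tag{20}$$

In the bosonic sector put $r=m|$ and write $u$ for $u|$. Then $\Delta m|=\gamma r-n$ and $\Delta U|=2u(r-\gamma u)$. The lowest component of (20) is the first equation of (2). The highest component,
$$\big(\Delta m_t+U\Delta m_x+\tfrac32U_x\Delta m+\tfrac12m\Delta U_x\big)\big|=0,$$
gives the second. Thus (20) is the supersymmetric Novikov equation of [10] in our conventions. We claim no novelty for the equation itself.

Take even superfields $\psi$ and $\chi$ of types $(-\frac12,-\frac12)$ and $(0,0)$. The Lax pair is
$$A\psi=\lambda m\chi,\qquad D(\chi+m\psi)=0,\qquad \bar D(\chi-m\psi)=0,\tag{21}$$
$$\dot\psi=-u\chi,\qquad \dot\chi=-\lambda^{-1}\big(\chi+W(u,\psi)\big),\tag{22}$$
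where $W(f,g)=fg_x-gf_x+2(Df\,\bar Dg+\bar Df\,Dg)$. The Leibniz rule gives
$$\begin{aligned}
W(f,g)+(fAg-gAf)&=-2D(g\bar Df-f\bar Dg),\\
W(f,g)-(fAg-gAf)&=-2\bar D(gDf-fDg).
\end{aligned}\tag{23}$$
The first expression is therefore chiral and the second antichiral.

For $f=u$ and $g=\psi$ we have $uA\psi-\psi Au=\lambda um\chi-m\psi$. So (21)–(23) imply
$$D(\dot\chi+m\dot\psi)=0,\qquad \bar D(\dot\chi-m\dot\psi)=0 .$$
Equation (21) also gives $\Delta\chi=(m\psi)_x$, and then (4) yields
$$A(u\chi)=m\chi+\psi\,\Theta(u,m)+m\,W(u,\psi).$$
By (10) and (14),
$$(A\psi)^{\displaystyle\cdot}=A\dot\psi+\Theta(u,m)\psi=\lambda m\dot\chi.$$

The dotted equations (21) thus reduce to $\dot m\chi=0$ and $D(\dot m\psi)=\bar D(\dot m\psi)=0$. The initial values of $\psi|,\psi_x|,D\psi|,\bar D\psi|,\chi|$ are arbitrary. So (21) and (22) are compatible exactly when (20) holds.

## Bihamiltonian Structure

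The operators in this section are nonlocal, and we interpret them in the symbolic representation [17]. Each expression is polynomial in the fields and test vectors. It is built from products, derivatives and inverses of constant-coefficient operators. We polarize it and evaluate it on plane waves with generic wave numbers, whose sum is zero under an integral sign. The inverses then become rational matrices, and integration by parts has no boundary terms.

We use the following standard theorem [16]. *Let $P$ be Poisson, let $S$ be skew, and suppose that the two-forms defined by $S$ and $SPS$ are closed. Then $PS$ is hereditary. If the one-form $SP\,dH$ is also closed, then all $(SP)^j dH$ are closed, and they define Hamiltonians in involution.*

In both cases we shall verify these hypotheses and obtain
$$M_t=-P\frac{\delta H_1}{\delta M},\qquad SM_t=\frac{\delta H_2}{\delta M}.\tag{24}$$

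**The Poisson operator.** For a covector $\xi$, define $\mu(\xi)$, $V_\xi$ and $P$ by
$$\langle\xi,L_VM\rangle=-\int V\mu(\xi),\qquad CV_\xi=\mu(\xi),\qquad P\xi=L_{V_\xi}M.\tag{25}$$
This is the Dirac reduction used for (20) in [10]. Writing $V_j=V_{\xi_j}$, we have $\langle\xi_1,P\xi_2\rangle=c(V_1,V_2)$.

For constant covectors, the derivative of this bracket along $P\xi_3$ is
$$\langle\xi_1,L_{V_2}L_{V_3}M\rangle-\langle\xi_2,L_{V_1}L_{V_3}M\rangle .$$
Its cyclic sum is $-\sum_{\rm cyc}c([V_2,V_3],V_1)=0$. Hence $P$ is Poisson.

**The compatibility condition.** Let $v_j$ be constant tangent vectors and let $\partial_j$ denote the derivative along $v_j$. From now on put $\eta_j=Sv_j$ and $V_j=V_{\eta_j}$. Up to sign, the two-form of $SPS$ is $\hat\omega(v_1,v_2)=c(V_1,V_2)$. Differentiating (25) gives
$$d\hat\omega=\sum_{\rm cyc}c(\partial_1V_2-\partial_2V_1,V_3)=\sum_{\rm cyc}B_{12}(V_3),\tag{26}$$
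where
$$B_{12}(V)=\langle\partial_1\eta_2-\partial_2\eta_1,L_VM\rangle+\langle\eta_2,L_Vv_1\rangle-\langle\eta_1,L_Vv_2\rangle .$$

**An auxiliary form.** Both symplectic operators come from one skew form on triples $Z=(w,Y,\bar Y)$. Here $w$ is even, while $Y$ and $\bar Y$ are odd, of types $(0,-1)$ and $(-1,0)$. Put
$$E=D\bar Y-\bar DY,\qquad G=Dw-(\partial-\kappa)Y,\qquad \bar G=\bar Dw-(\partial+\kappa)\bar Y,\tag{27}$$
and define
$$\begin{aligned}
e(Z_1,Z_2)&=\int\big[w_2E_1+Y_1(\partial+\kappa)\bar Y_2\big]-(1\leftrightarrow2)\\
&=\int\big(-w_1E_2+\bar Y_1G_2-Y_1\bar G_2\big).
\end{aligned}\tag{28}$$
Set also
$$V\!\cdot\! Z=(X_Vw+Y\bar DV_x+\bar YDV_x,\ L_VY,\ L_V\bar Y),\qquad T_{12}=Y_1\bar Y_2-Y_2\bar Y_1 .$$
We claim that
$$e(V\!\cdot\! Z_1,Z_2)+e(Z_1,V\!\cdot\! Z_2)=-\int T_{12}\,CV.\tag{29}$$
Indeed, $E$ varies by $X_VE$. By (11), the first integral in (28) therefore varies by
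$$\int\big[-Y_1\bar Y_2\,CV+(Y_1D\bar Y_2+Y_2D\bar Y_1-Y_2\bar DY_1)\bar DV_x+\bar Y_2(D\bar Y_1)DV_x\big].$$
After antisymmetrization, the terms without $CV$ become
$$-\bar D(Y_1Y_2)\,\bar DV_x+D(\bar Y_1\bar Y_2)\,DV_x.$$
This integrates to zero, which proves (29).

### The case α = −2

A covector is a pair $\xi=(Y,\bar Y)$ of odd superfields with $\bar DY=D\bar Y=0$. It pairs with a variation $\delta M=(D\beta,\bar D\bar\beta)$ by
$$\langle\xi,\delta M\rangle=\int(Y\bar\beta-\bar Y\beta).$$
This pairing is invariant under $L_V$. Since $L_V\rho=D(V\bar D\rho+2\rho\bar DV)$, and similarly for $\bar\rho$, we find
$$\mu(\xi)=(2\rho\bar D\bar Y-\bar Y\bar D\rho)-(2\bar\rho DY-YD\bar\rho).\tag{30}$$

The second Poisson operator has constant coefficients:
$$Q\xi=\big(D(\partial-\kappa)Y,\ \bar D(\partial+\kappa)\bar Y\big),\qquad S=Q^{-1}.\tag{31}$$
It is suggested by the bracket of the chiral currents in the small N=4 superconformal algebra [18]. Identify $\xi$ with the triple $(0,Y,\bar Y)$, for which $E=0$. Then $\langle\xi_1,Q\xi_2\rangle=e(\xi_1,\xi_2)$, so $Q$ is skew and $S$ is symplectic.

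The covectors $\eta_j=(Y_j,\bar Y_j)$ are constant, so (29) gives $B_{12}(V)=-\int T_{12}\,CV$. Thus
$$d\hat\omega=-\sum_{\rm cyc}\int T_{12}\,\mu(\eta_3).$$
Up to sign, the part containing $\rho$ is the complete antisymmetrization of
$$\int Y_1\bar Y_2(2\rho\bar D\bar Y_3-\bar Y_3\bar D\rho)=\int\rho\,Y_1(\bar Y_2\bar D\bar Y_3+\bar Y_3\bar D\bar Y_2).$$
The right side is symmetric in 2 and 3, so this part vanishes. Exchanging barred and unbarred symbols treats the part containing $\bar\rho$. Hence $P$ and $Q$ are compatible.

The functional $H_1=\int\bar p\rho$ has gradient $\xi_0=(\bar Dp,D\bar p)$. Substitution in (30) and (31) gives
$$\mu(\xi_0)=F_x=CU,\qquad Q\xi_0=M_x.\tag{32}$$
Thus (16) is $M_t=-P\xi_0=-PQ^{-1}M_x$.

The one-form $SM_t$ is minus the contraction of $\hat\omega$ with $M_x$. Since $\hat\omega$ is closed and translation invariant, Cartan's formula shows that $SM_t$ is closed. By homogeneity, (24) holds with $H_2=\frac14\langle SM_t,M\rangle$.

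### The case α = 1

Now $\langle\xi,\delta m\rangle=\int\xi\,\delta m$. We abbreviate $\Theta(f,m)$ to $\Theta f$, so that $\mu(\xi)=\frac12\Theta\xi$. By (14), the first equation in (24) holds with $H_1=2\int um$.

**Definition of $S$.** To a triple $Z$ associate the operator
$$\Lambda_Z=-w+2(Y\bar D+\bar YD).$$
Write a tangent vector as $v=A\varphi$, and let $Z[\varphi]$ be the solution of
$$(E,G,\bar G)=(\varphi m,\ 2\varphi Dm,\ -2\varphi\bar Dm).\tag{33}$$
The solution exists and is unique. Indeed, eliminating $Y$ and $\bar Y$ from (27) leaves the invertible operator $\partial(\Delta+\kappa)^{-1}$ acting on $w$. We define
$$S(A\varphi)=A^{-1}\Lambda_{Z[\varphi]}m.\tag{34}$$

Put $Z_j=Z[\varphi_j]$ and $\Lambda_j=\Lambda_{Z_j}$, so that $A\eta_j=\Lambda_jm$. By (28), every triple $Z$ satisfies
$$e(Z,Z_j)=\int\varphi_j\Lambda_Zm.\tag{35}$$
In particular, the form $\omega(v_1,v_2)=\langle Sv_1,v_2\rangle=e(Z_1,Z_2)$ is skew.

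**Closedness of $\omega$.** Introduce the local triple
$$Z(f,g)=(fg_x-gf_x,\ gDf-fDg,\ g\bar Df-f\bar Dg).$$
It satisfies $\Lambda_{Z(f,g)}m=g\,\Theta f-f\,\Theta g$. Using (23), $DA=(\gamma-\partial)D$ and $\bar DA=(\gamma+\partial)\bar D$, we find its quantities (27):
$$E=gAf-fAg,\quad G=2(gDAf-fDAg),\quad \bar G=-2(g\bar DAf-f\bar DAg).$$

There are two consequences. Computing $e(Z(f,g),Z_j)$ once from (35), and once from (28) and skewness, gives
$$\int\varphi_j(g\,\Theta f-f\,\Theta g)=\int(f\Lambda_jAg-g\Lambda_jAf).\tag{36}$$
Differentiating (33) gives
$$\partial_1Z_2-\partial_2Z_1=Z(\varphi_1,\varphi_2).\tag{37}$$
Therefore
$$d\omega=\sum_{\rm cyc}e\big(Z(\varphi_1,\varphi_2),Z_3\big)=\sum_{\rm cyc}\int\varphi_3(\varphi_2\Theta\varphi_1-\varphi_1\Theta\varphi_2)=0 .$$

**Computation of $B_{12}$.** Let $A\zeta=L_Vm$. By (37), the first term of $B_{12}(V)$ is
$$\int\zeta\big(\varphi_2\Theta\varphi_1-\varphi_1\Theta\varphi_2+\Lambda_2A\varphi_1-\Lambda_1A\varphi_2\big)=\int(\varphi_1\Lambda_2-\varphi_2\Lambda_1)L_Vm .$$
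Here we applied (36) twice with $g=\zeta$. For the other terms, (14) gives
$$\int\eta_2L_VA\varphi_1=-\int\varphi_1L_V\Lambda_2m+\frac12\int\varphi_1\eta_2\,CV .$$
By (6), $[L_V,\Lambda_Z]=\Lambda_{V\cdot Z}$. Combining these facts with (35) and (29), we obtain
$$B_{12}(V)=\int\big[\tfrac12(\varphi_1\eta_2-\varphi_2\eta_1)-T_{12}\big]CV.\tag{38}$$

**A commutator identity.** For the even vector fields $y_j=Y_j\bar D+\bar Y_jD$, expansion using (3) and (27) gives
$$[y_1,y_2]+X_{T_{12}}=(Y_2E_1-Y_1E_2)\bar D+(\bar Y_1E_2-\bar Y_2E_1)D,$$
$$y_1w_2-y_2w_1=\partial T_{12}+Y_1\bar G_2+\bar Y_1G_2-Y_2\bar G_1-\bar Y_2G_1 .$$
Hence
$$\big([\Lambda_1,\Lambda_2]+4L_{T_{12}}\big)m=-2Y_1(2E_2\bar Dm+m\bar G_2)+2\bar Y_1(2E_2Dm-mG_2)-(1\leftrightarrow2).$$
Both parentheses on the right vanish by (33). Together with (13), this gives for every even $f$
$$\int f\,[\Lambda_1,\Lambda_2]m=2\int T_{12}\,\Theta f.\tag{39}$$

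**Compatibility.** Insert (38) and $CV_3=\frac12\Theta\eta_3$ in (26):
$$4\,d\hat\omega=\sum_{\rm cyc}\int\varphi_1(\eta_2\Theta\eta_3-\eta_3\Theta\eta_2)-2\sum_{\rm cyc}\int T_{12}\,\Theta\eta_3 .$$
By (36) and $A\eta_j=\Lambda_jm$, the first sum equals $\sum_{\rm cyc}\int\eta_3[\Lambda_1,\Lambda_2]m$. By (39), the second term cancels it. Thus $d\hat\omega=0$.

**The second Hamiltonian.** The one-form $Sm_t$ is $\beta(v)=\langle Sv,L_{u^2}m\rangle$. Using (13), (38) and $C(u^2)=2\Theta u$, we get
$$\begin{aligned}
d\beta(v_1,v_2)&=B_{12}(u^2)-\int u(\varphi_1\Theta\eta_2-\varphi_2\Theta\eta_1)\\
&=\int\big[\varphi_1(\eta_2\Theta u-u\Theta\eta_2)-\varphi_2(\eta_1\Theta u-u\Theta\eta_1)-2T_{12}\Theta u\big]\\
&=\int\big(u[\Lambda_1,\Lambda_2]m-2T_{12}\Theta u\big)+\int(\eta_1A\eta_2-\eta_2A\eta_1)=0 .
\end{aligned}$$
The last line uses (36), (39) and the symmetry of $A$. Hence (24) holds with $H_2=\frac16\int m\,Sm_t$.

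**The bosonic sector.** When the fermions vanish, $P$ and $S$ do not mix bosonic and fermionic directions. They therefore restrict to a bihamiltonian structure of (2).

If also $r=0$, then (33) gives
$$w|=\partial^{-1}(n\varphi|),\qquad D\bar Y|=\bar DY|=-\tfrac12w|,\qquad \Delta(\Lambda_Zm)|=3n\,\partial^{-1}(n\varphi|).$$
So $S$ reduces to a nonzero multiple of $(\gamma^2-\partial^2)^{-1}n\,\partial^{-1}n\,(\gamma^2-\partial^2)^{-1}$. This is the inverse of the local Hamiltonian operator of the Novikov equation [12].

## Reciprocal Transformations and Conservation Laws

In this section we work locally, where $\rho$ and $\bar\rho$, or $m$, are invertible. Given an invertible chiral $\nu$ and an invertible antichiral $\bar\nu$, put $q=\nu\bar\nu$. The operators $\mathcal D=\nu^{-1}D$ and $\bar{\mathcal D}=\bar\nu^{-1}\bar D$ again satisfy (3). Their anticommutator and commutator are
$$\begin{aligned}
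\partial_y&=q^{-1}\big[\partial-(D\log q)\bar D-(\bar D\log q)D\big],\\
\tilde\Delta&=q^{-1}\big[\Delta-(D\log q)\bar D+(\bar D\log q)D\big].
\end{aligned}\tag{40}$$
This is the superconformal form of the reciprocal transformation, as used in [8].

Since $\mathcal Df=D(f/\nu)$, and similarly for $\bar{\mathcal D}$, the new derivatives can be integrated by parts in $\int$. Suppose that $\dot\nu=\dot{\bar\nu}=0$, for the types $(1,0)$ and $(0,1)$. Then (6) shows that $\partial_\tau=\partial_t+X_U$ commutes with $\mathcal D$ and $\bar{\mathcal D}$, so it is the new time derivative.

### The case α = −2

Take $\nu^2=\rho$ and $\bar\nu^2=\bar\rho$, and put
$$\sigma_0=\log(\nu/\bar\nu),\qquad 2J=q^{-1}\big(\kappa-\partial\sigma_0-D\sigma_0\,\bar D\sigma_0\big).$$
For chiral $\psi$, formula (40) gives
$$\bar\nu(\partial_y+2J)(\nu\psi)=(\partial+\kappa)\psi-\bar D(\psi D\sigma_0).$$
Applying $\bar D$ turns (18) into
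$$\bar{\mathcal D}(\partial_y+2J)\mathcal D\chi=\lambda\chi.$$
Since $\chi$ is antichiral, this is $\mathbb L_{-2}\chi=\lambda\chi$ in the new variables.

The substitution $\chi=k^{-1}\bar D(e^\sigma\psi)$, with $\lambda=k^2$, suggests the Riccati equation
$$\sigma_x+D\sigma\,\bar D\sigma-k(\rho e^{-\sigma}-\bar\rho e^\sigma)=\kappa.\tag{41}$$
For $s=\sigma-\sigma_0$ it reads
$$s_y+\mathcal Ds\,\bar{\mathcal D}s+2k\sinh s=2J.$$
It therefore has a unique formal solution $\sigma=\sigma_0+\sum_{j\ge1}\sigma_jk^{-j}$, with local coefficients. In particular, $\sigma_1=J$ and $\int\sigma_3=\frac14\mathcal H_{-2}$.

We now prove that $\int\sigma$ is conserved. The linearization of (41) is
$$\ell(v)=v_x+Dv\,\bar D\sigma+D\sigma\,\bar Dv+k(\rho e^{-\sigma}+\bar\rho e^\sigma)v.$$
It is injective on formal series, because its leading term is $2kqv$. Give $e^\sigma$ the type $(1,-1)$, so that $\dot\sigma=\sigma_t+X_U\sigma+\Delta U$. Applying $\partial_t+L_U$ to (41), as an equation of type $(1,1)$, and using (6) yields
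$$\ell(\dot\sigma)=CU=F_x .$$

To solve this, let $\bar Y$ be odd and chiral, and put $v=\bar D(e^\sigma\bar Y)$. The derivative terms of $\ell(v)$ equal $e^\sigma\bar D(e^{-\sigma}Dv)$, and
$$e^{-\sigma}Dv=\bar Y_x+(\sigma_x+D\sigma\,\bar D\sigma)\bar Y-\bar D(D\sigma\,\bar Y).$$
By (41),
$$\ell\big(\bar D(e^\sigma\bar Y)\big)=e^\sigma\bar D(\partial+\kappa)\bar Y+k(2\rho\bar D\bar Y-\bar Y\bar D\rho).$$
In the same way, for odd antichiral $Y$,
$$\ell\big(D(e^{-\sigma}Y)\big)=e^{-\sigma}D(\partial-\kappa)Y+k(2\bar\rho DY-YD\bar\rho).$$
Differentiating (41) also gives $\ell(\sigma_x)=k(\rho_xe^{-\sigma}-\bar\rho_xe^\sigma)$.

Take $(Y,\bar Y)=\xi_0$. Equation (32) and the injectivity of $\ell$ now give
$$\sigma_t=-X_U\sigma-\Delta U+k^{-1}\big[\bar D(e^\sigma D\bar p)-D(e^{-\sigma}\bar Dp)\big]+k^{-2}\sigma_x.\tag{42}$$
By (6), the right side is a superspace divergence. Hence every $\sigma_j$ is a local conserved density.

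The part of $\sigma-\sigma_0$ without derivatives is $\operatorname{arsinh}(\gamma/(kq))$. For odd $j$, the terms of the bosonic density $\Delta\sigma_j|$ with exactly one derivative therefore form a nonzero multiple of
$$(\rho\bar\rho)^{-j/2}\,\partial\log(\rho/\bar\rho).$$
This is not a total derivative. So the conservation laws with odd $j$ are nontrivial. They are linearly independent, because their degrees of homogeneity differ.

### The case α = 1

Take $q=m^2$. A factorization $q=\nu\bar\nu$ exists locally, since any superfield $f_x$ equals $D\bar Df+\bar DDf$. We choose it at one time and transport the factors. The operators (40) do not depend on this choice.

Formulas (4) and (40) give
$$A\psi=m(\tilde\Delta+J)(m\psi),\qquad J=m^{-1}A(m^{-1}).\tag{43}$$
Put $\Psi=m\psi$. The last two equations of (21) imply $\tilde\Delta\Psi=\chi_y$ and $\tilde\Delta\chi=\Psi_y$. The first then gives
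$$\tilde\Delta(\tilde\Delta+J)\Psi=\lambda\Psi_y,$$
which is $\mathbb L_1\Psi=\lambda\Psi$.

By (10) and (14), $J_\tau=m^{-2}\Theta(u,m)$. With $v=mu$, equation (20) thus becomes the negative flow
$$J_\tau=v_y,\qquad(\tilde\Delta+J)v=1.\tag{44}$$

For the conservation laws, write $\Psi=e^\Omega\cosh\sigma$ and $\chi=e^\Omega\sinh\sigma$. Here $\Omega=\Delta f$, where $f_x=\sigma$. Then $\Omega+\sigma$ is chiral and $\Omega-\sigma$ is antichiral. The last two equations of (21) therefore hold, and $\Omega_x=\Delta\sigma$, $\Omega_y=\tilde\Delta\sigma$. The first equation of (21) becomes
$$(\lambda-\tilde\Delta\sigma)\tanh\sigma=J+\sigma_y.\tag{45}$$
It has a unique formal solution $\sigma=\sum_{j\ge1}\sigma_j\lambda^{-j}$, with coefficients local in $m$. The first three are
$$\sigma_1=J,\qquad\sigma_2=J_y,\qquad\sigma_3=J_{yy}+J\tilde\Delta J+\tfrac13J^3 ,$$
so that $\int\sigma_3=\mathcal H_1$.

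We have constructed a solution $(\psi,\chi)$ of (21) as a power series in $\lambda^{-1}$. Every such solution is a multiple of this one by a series independent of $x$ and $\theta$. Indeed, at the first nonzero order, (21) forces the coefficient of $\chi$ to vanish and that of $m\psi$ to be constant. One subtracts a multiple of our solution and repeats.

By the compatibility calculation in part C, the differences between the two sides of (22) form such a solution. Hence $\dot\psi=-u\chi+b(t,\lambda)\psi$ for some series $b$. Equivalently,
$$\Omega_t=b-X_U\Omega-(\partial_t+X_U)\log\cosh\sigma-um\tanh\sigma .$$
Here $X_U\Omega=U\Delta\sigma+DU\,\bar D\sigma-\bar DU\,D\sigma$ is local. Thus $(\Delta\sigma)_t=\partial(\Omega_t-b)$ is a local conservation law at every order in $\lambda^{-1}$.

The part of $\sigma$ without derivatives is $\operatorname{artanh}(\gamma/(\lambda m^2))$. For odd $j$, the gradient of $\int\sigma_j$ at a constant $m$ is therefore $-2\gamma^jm^{-2j-1}$. These functionals are nontrivial and linearly independent, already in the bosonic sector (2).

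## Conclusion

Each of the three integrable N=2 KdV equations on the supersymmetric Virasoro algebra has an integrable partner of Camassa–Holm type. For α = 4 it is the equation of [4]. For α = −2 and α = 1 it is given by (16) and (20), and we have proved properties 1–4 for both. In particular, the two-component Novikov system (2) has a Lax pair, a bihamiltonian structure and infinitely many local conservation laws.

The three cases differ in the transported field. It is a density of type $(1,1)$ for α = 4, a chiral pair of types $(2,0)$ and $(0,2)$ for α = −2, and a density of type $(\frac12,\frac12)$ for α = 1.

The assumption $\gamma\ne0$ entered only in the nontriviality of the conservation laws. The Lax pairs and bihamiltonian structures therefore persist in the Hunter–Saxton limit $\gamma=0$. Peaked solutions with nonzero fermions remain to be studied.

## References

1. R. Camassa, D. Holm, Phys. Rev. Lett. 71 (1993) 1661.
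2. B. Fuchssteiner, Physica D 95 (1996) 229.
3. C. Laberge, P. Mathieu, Phys. Lett. B 215 (1988) 718; P. Labelle, P. Mathieu, J. Math. Phys. 32 (1991) 923.
4. Z. Popowicz, *A 2-component or N=2 supersymmetric Camassa–Holm equation*, arXiv:nlin/0509050.
5. M. Chen, S.-Q. Liu, Y. Zhang, arXiv:nlin/0501028.
6. H. Aratyn, J. F. Gomes, A. H. Zimerman, arXiv:hep-th/0611192.
7. J. Lenells, O. Lechtenfeld, arXiv:0809.0077.
8. K. Tian, Q. P. Liu, arXiv:1108.2110.
9. K. Tian, Z. Popowicz, Q. P. Liu, J. Phys. A 45 (2012) 122001.
10. Z. Popowicz, *Double extended cubic peakon equation*, arXiv:1407.6141.
11. W. Luo, Z. Yin, arXiv:1505.03992.
12. A. N. W. Hone, J. P. Wang, arXiv:0805.4310.
13. Z. Popowicz, Phys. Lett. A 174 (1993) 411.
14. W. Oevel, Z. Popowicz, Commun. Math. Phys. 139 (1991) 441.
15. P. H. M. Kersten, A. S. Sorin, arXiv:nlin/0201061.
16. F. Magri, C. Morosi, Quaderno S 19, Università di Milano (1984); B. Fuchssteiner, A. S. Fokas, Physica D 4 (1981) 47.
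17. A. V. Mikhailov, V. S. Novikov, J. Phys. A 35 (2002) 4775.
18. F. Delduc, E. Ivanov, S. Krivonos, arXiv:hep-th/9510033.
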